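\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\cyc}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{The exact power law for continuation of harmonic functions and
solutions of elliptic systems\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A harmonic function in a domain $\Omega\subset\RR^n$ is determined by its
values on any body $K\subset\Omega$. Suppose that it is bounded by $1$ in
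$\Omega$ and by $\epsilon$ on $K$. In the plane its largest possible value at
a point $x$ is $\epsilon^{\gamma(x)+o(1)}$, where $\gamma$ is harmonic
measure. We prove that such a power law holds in every dimension, for all
convex $K$ and $\Omega$, and we find the exponent. It is a minimax value of a
plurisubharmonic envelope on the complex characteristic cone. The same formula
holds for every homogeneous elliptic equation with constant coefficients, and
for every constant coefficient elliptic system whose characteristic cone is
smooth away from its vertex. This covers the Helmholtz, Lam\'e, Stokes and
Maxwell equations. A second minimax value of the same envelope gives the exact
exponent in the Cauchy problem for Laplace's equation in a convex ring. For
nearly concentric balls we compute both exponents to first order, and deduce
that for $n\ge3$ Carleman weights do not in general give the optimal exponent.
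\end{abstract}

\section{Introduction}

Potential fields, elastic displacements and time-harmonic waves are often
measured in one region and needed in another. They solve elliptic equations,
so exact measurements determine them, but the dependence on the measurements
is not continuous. A global bound restores continuity \cite{john}: if a
solution $u$ satisfies $|u|\le1$ in a domain $\Omega$ and $|u|\le\epsilon$ on
a subset $K$ with nonempty interior, then
\begin{equation}\label{holder}
|u(x)|\le C\epsilon^{\alpha},\qquad \alpha=\alpha(x)>0,\quad x\in\Omega .
\end{equation}
The best $\alpha$ is the fraction of the measured digits that can be recovered
at $x$. It also limits the convergence rate of numerical methods \cite{bno}.

For holomorphic functions of one variable, Grabovsky and Hovsepyan
\cite{gh1,gh2} proposed a \emph{power law transition principle}: the worst
case error is not merely bounded by a power of $\epsilon$, but behaves like
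one. They expected this to persist under changes of norm, geometry and type of
data. Exact exponents in particular planar geometries are computed in
\cite{gh1,gh2,dt,tref}. The purpose of this paper is to prove the principle,
and to find the exponent, for elliptic equations in $\RR^n$.

With supremum norms the holomorphic problem has two special features. The
function $\ln|f|$ is subharmonic, which gives \eqref{holder} with $\alpha$
equal to harmonic measure. Also, powers of $f$ are holomorphic, so that a bad
function for one value of $\epsilon$ yields bad functions for all smaller
values. Together with classical approximation theory \cite{walsh}, this
settles the question of the exponent. Harmonic functions in $\RR^n$, $n\ge3$,
have neither feature. Estimates \eqref{holder} for them are known in great
generality \cite{km,arrv,lm}, and the H\"older form cannot be improved
\cite{krs}. However, the exponents come from chains of balls or from a choice
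of Carleman weight. Zahariuta \cite{zah} introduced a harmonic extremal
function, defined as an upper envelope of small multiples of $\ln|u|$, which
encodes the best exponent but does not compute it. To our knowledge, the
existence of a power law and the value of its exponent have been available
only in special geometries where extremal solutions can be written down, such
as concentric balls (see \cite{bno}).

We solve the problem for all convex $K$ and $\Omega$. The two missing features
reappear after the Laplace transform, on the cone $V$ of complex zeros of the
principal symbol. The support functions of $K$ and $\Omega$ define an obstacle
on $V$, and the largest plurisubharmonic function $U$ below this obstacle
determines the exponent through a minimax formula. For Laplace's equation $U$
also governs the opposite problem, in which a solution is continued inward
from Cauchy data on $\partial\Omega$. In the plane the two exponents add up to
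$1$ and are harmonic. We show that for $n\ge3$ their sum can be less than $1$,
and that the first exponent is not the capacitary potential of any homogeneous
equation with a comparison principle.

The translation of questions about constant coefficient equations in convex
sets into inequalities for plurisubharmonic functions on the characteristic
variety comes from the work of Ehrenpreis \cite{ehr} and H\"ormander
\cite{hor73}; see also \cite{mtv}. For holomorphic functions, dualities
between extremal functions of convex sets and envelopes of their support
functions were found by Momm \cite{momm}, building on work of Lempert
\cite{lem}. The step that gives a limit in our problem, and not only a best
H\"older exponent, is the following. A stability estimate at a \emph{single}
noise level is dual to a partition of unity $1=A+B$ on $V$ by two holomorphic
functions with prescribed bounds. Differentiation removes the constant and
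leaves one function that obeys both bounds. Its logarithm is then a competitor
for $U$, and $U$ does not depend on the noise level.

Convexity is used in an essential way, and we do not know whether the power
law holds for harmonic functions in arbitrary geometry. We also determine the
error only up to a factor $\epsilon^{o(1)}$.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim}
collects the estimates used in their proofs. The interior problem is treated
in Sections~\ref{sec:upper} and~\ref{sec:lower}, the Cauchy problem in
Section~\ref{sec:bdry}, and nearly concentric balls in
Section~\ref{sec:balls}.

\section{Main Results}\label{sec:main}

\noindent\textbf{Notation:} Throughout, $\Omega\subset\RR^n$ is bounded, open
and convex, $K\subset\Omega$ is compact and convex with nonempty interior, and
$x\in\Omega\setminus K$. The product $\zeta\cdot y=\sum\zeta_jy_j$ is
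bilinear. For $\zeta\in\CC^n$ and a bounded set $L\subset\RR^n$ we write
\[
h_L(\zeta)=\sup_{y\in L}\Re\zeta\cdot y,\qquad \ell(\zeta)=\Re\zeta\cdot x .
\]
We abbreviate ``plurisubharmonic'' to ``psh''. A function on an analytic
subset of $\CC^n$ is psh if it is locally the restriction of a psh function.

\subsection{Interior}

Consider a system $P(\partial)u=0$ for a function $u$ with values in $\CC^N$,
where $P$ is a matrix of complex polynomials. Let
\[
Z=\{\zeta\in\CC^n:\ \ker P(\zeta)\ne0\}.
\]
The \emph{characteristic cone} $V\subset\CC^n$ is the complex cone over the
points at infinity of the projective closure of $Z$. For a single equation it
is the zero set of the principal symbol. We assume that $Z$ is infinite and
that the system is \emph{elliptic}, that is, $V\cap\RR^n=\{0\}$. Then
$S=\{\omega\in V:|\Re\omega|=1\}$ is compact. The worst case error is
\[
M(\epsilon,x)=\sup\bigl\{|u(x)|:\ P(\partial)u=0\text{ and }|u|\le1
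\text{ in }\Omega,\quad |u|\le\epsilon\text{ on }K\bigr\}.
\]
We define an obstacle $H$ and its envelope $U$ on $V$ by
\begin{equation}\label{U}
H=\min\{h_K+1,\ h_\Omega\},\qquad
U=\sup\{\phi:\ \phi\text{ is psh on }V,\ \phi\le H\}.
\end{equation}
For $\omega\in S$ put
\begin{equation}\label{g}
g_x(\omega)=\sup_{r>0}\,\bigl(U(r\omega)-r\ell(\omega)\bigr).
\end{equation}
Finally, let $\Sigma_x=\{\omega\in S:\ell(\omega)>h_K(\omega)\}$ be the set of
characteristic directions that separate $x$ from $K$.

\begin{theorem}[Interior]\label{thm:int}
Let
\begin{equation}\label{gamma}
\gamma(x)=\inf_{\omega\in\Sigma_x}g_x(\omega),
\end{equation}
with $\gamma(x)=1$ if $\Sigma_x$ is empty. For every elliptic system,
$M(\epsilon,x)\le\epsilon^{\gamma(x)+o(1)}$ as $\epsilon\to0$. Assume in
addition that either
\begin{itemize}
\item[(a)] $V\setminus\{0\}$ is a complex manifold, or
\item[(b)] $N=1$ and the entries of $P$ are homogeneous polynomials.
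\end{itemize}
Then
\[
\lim_{\epsilon\to0}\frac{\ln M(\epsilon,x)}{\ln\epsilon}=\gamma(x).
\]
\end{theorem}

The proof occupies Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{remark}\label{rem:int}\mbox{}
\begin{enumerate}
\item The system enters only through the set $V$. Hence the Laplace, Helmholtz
and polyharmonic equations and the Lam\'e, Stokes and time-harmonic Maxwell
systems all have the same exponent, whatever the (fixed) material constants
and frequency. For all of them $V=\{\zeta\cdot\zeta=0\}$, and (a) holds.

\item Since $U\le H$, for $\omega\in\Sigma_x$ we have
\begin{equation}\label{plane}
0\le g_x(\omega)\le
\frac{h_\Omega(\omega)-\ell(\omega)}{h_\Omega(\omega)-h_K(\omega)}<1 .
\end{equation}
The fraction is the exponent produced by a single exponential
$e^{r\omega\cdot y}$. The passage from $H$ to $U$ accounts for all
cancellations between exponentials.

\item The number $g_x(\omega)$ is a nonincreasing function of
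$\Re\omega\cdot x$ alone. Therefore the sets $K\cup\{\gamma\ge t\}$ are
convex.

\item The supremum norms may be replaced by any $L^p$ norms, $p\ge1$, because
the proof of the upper bound uses only $L^1$ norms. That proof is also locally
uniform in $x$. Under (a) or (b), the supremum of the exponents $\alpha$ for
which \eqref{holder} holds on a compact set $L\subset\Omega\setminus K$ is
thus $\inf_L\gamma$.
\end{enumerate}
\end{remark}

\subsection{Boundary}

Now let $n\ge3$ and $P(\partial)=\Delta$, and let the data be given on
$\partial\Omega$. Denote by $M^*(\epsilon,x)$ the supremum of $|u(x)|$ over
the functions $u$ that are harmonic in $\Omega\setminus K$, are $C^1$ up to
$\partial\Omega$, and satisfy
\[
|u|\le1\ \text{ in }\Omega\setminus K,\qquad
|u|+|\nabla u|\le\epsilon\ \text{ on }\partial\Omega .
\]
In this case $S$ consists of the vectors $\xi+i\eta$ with $\xi,\eta\in\RR^n$
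orthonormal. The condition $\omega\in\Sigma_x$ confines $\xi$ to an open
convex cone and leaves $\eta$ free. So $\Sigma_x$ is the product of a
contractible set and an $(n-2)$-sphere. We call a smooth singular
$(n-2)$-cycle in $\Sigma_x$ \emph{essential} if its class in
$H_{n-2}(\Sigma_x;\RR)\cong\RR$ is not zero. For $n=3$, a closed curve is
essential when $\eta$ makes a nonzero number of turns along it.

\begin{theorem}[Boundary]\label{thm:bdry}
We have
\begin{equation}\label{gammastar}
\lim_{\epsilon\to0}\frac{\ln M^*(\epsilon,x)}{\ln\epsilon}
=\gamma^*(x):=1-\inf_{\cyc}\ \max_{\omega\in\cyc}\,g_x(\omega),
\end{equation}
where $\cyc$ ranges over the essential cycles in $\Sigma_x$.
\end{theorem}

We prove this in Section~\ref{sec:bdry}. Thus $\gamma$ and $1-\gamma^*$ are
the minimax values of one function $g_x$ that correspond to the homology of
$\Sigma_x$ in degrees $0$ and $n-2$. In particular, $\gamma+\gamma^*\le1$.

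\subsection{Nearly concentric balls}

We keep $n\ge3$ and $P(\partial)=\Delta$. Fix $a>0$ and smooth real functions
$f_0,f_1$ on the unit sphere of $\RR^n$. For small $\delta>0$ define $K$ and
$\Omega$ by
\begin{equation}\label{balls}
h_K(\xi)=e^{\delta f_0(\xi)},\qquad h_\Omega(\xi)=e^{a+\delta f_1(\xi)},
\qquad|\xi|=1 .
\end{equation}
Let $f$ be the smooth function on $S\times[0,a]$ that solves the family of
two-dimensional Dirichlet problems
\begin{equation}\label{f}
(\partial_s^2+\partial_t^2)f(e^{it}\omega,s)=0,\qquad
f(\omega,0)=f_0(\Re\omega),\quad f(\omega,a)=f_1(\Re\omega).
\end{equation}

\begin{theorem}\label{thm:balls}
Write $x=e^s\hat x$ with $|\hat x|=1$. Uniformly for $s$ in compact subsets of
$(0,a)$,
\begin{align*}
\gamma(x)&=1-\frac sa+\frac\delta a\,\min_\eta f(\hat x+i\eta,s)+O(\delta^2),\\
\gamma^*(x)&=\frac sa-\frac\delta a\,\max_\eta f(\hat x+i\eta,s)+O(\delta^2),
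\end{align*}
where $\eta$ ranges over the unit vectors orthogonal to $x$.
\end{theorem}

For example, let $f_0(\xi)=\xi_n^2$ and $f_1=0$, so that $K$ is slightly
elongated and $\Omega$ is a ball. Separation of variables in \eqref{f} gives
\begin{equation}\label{example}
\begin{gathered}
f(\xi+i\eta,s)=\frac{m_0+m_2}2\,\xi_n^2+\frac{m_0-m_2}2\,\eta_n^2,\\
m_0(s)=\frac{a-s}a,\qquad m_2(s)=\frac{\sinh2(a-s)}{\sinh2a}.
\end{gathered}
\end{equation}
Since $m_0>m_2$ on $(0,a)$, at each point off the axis we have
$\gamma+\gamma^*<1$ for small $\delta$.

Call $\varphi\in C(\overline\Omega)$ a \emph{Carleman weight} for $(K,\Omega)$
if $\varphi\le1$ on $\partial K$, $\varphi\le0$ on $\partial\Omega$, and
\[
\|e^{\tau\varphi}w\|_{L^2}\le C\|e^{\tau\varphi}\Delta w\|_{L^2}
\quad\text{for all }w\in C_c^\infty(\Omega\setminus K)\text{ and all large }\tau .
\]
Such a weight yields \eqref{holder} for every $\alpha<\varphi(x)$.

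\begin{corollary}\label{cor:carl}
In example \eqref{example}, let $1<|x|<e^a$ and $x_n\ne0$. There is $c>0$ such
that, for all small $\delta$, every Carleman weight satisfies
$\varphi(x)\le\gamma(x)-c\delta$.
\end{corollary}

Both statements are proved in Section~\ref{sec:balls}.

\section{Preliminary estimates}\label{sec:prelim}

\noindent\textbf{Notation:} A translation of $\RR^n$ does not change $U-\ell$,
so from now on the origin is an interior point of $K$. We put
$\tau=\ln(1/\epsilon)$, and constants never depend on $\tau$. The Laplace
transform of a compactly supported distribution is
$\hat\mu(\zeta)=\langle\mu,e^{\zeta\cdot y}\rangle$. Let
\[
V_\delta=\{\zeta\in\CC^n:\ \dist(\zeta,V)\le\delta(1+|\zeta|)\}.
\]
By ellipticity there is $C$ such that, for all small $\delta$,
\begin{equation}\label{ell}
1+|\zeta|\le C(1+h_K(\zeta))\quad\text{on }V_\delta .
\end{equation}

By Cramer's rule, each component of a solution is annihilated by $Q(\partial)$
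for every $Q$ in the ideal generated by the $N\times N$ minors of $P$. This
ideal has zero set $Z$, so the leading forms of its elements have zero set
$V$. We fix elements $Q_1,\dots,Q_m$ of the ideal, of degrees $d_j\ge1$, whose
leading forms $q_j$ satisfy $V=\{q_1=\dots=q_m=0\}$.

\subsection{Smallness near $K$}

Choose positive integers $k_j$ with $k_jd_j$ independent of $j$, and let
$\bar q_j$ be $q_j$ with conjugated coefficients. Then
$\sum\bar q_j^{\,k_j}Q_j^{k_j}$ is the symbol of a scalar elliptic operator
that annihilates the components of all solutions. Solutions therefore obey the
usual interior estimates. In particular, they extend holomorphically to a
fixed complex neighborhood of any compact subset of $\Omega$, where they are
bounded by $C\|u\|_{L^1(\Omega)}$.

\begin{lemma}\label{lem:near}
For every $\theta>0$ there are $\Lambda>1$ and $C$ such that each solution
with $\|u\|_{L^1(\Omega)}\le1$ and $\|u\|_{L^1(K)}\le\epsilon\le1$ satisfies
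$|u|\le C\epsilon^{1-\theta}$ on $\Lambda K$.
\end{lemma}

\begin{proof}
For $y\in K$, the function $z\mapsto u(zy)$ is holomorphic and uniformly
bounded in a fixed neighborhood of $[0,1]$ in $\CC$. It is bounded by
$C_\Lambda\epsilon$ on $[0,1/\Lambda]$. The harmonic measure of this segment
tends to $1$ uniformly on $[0,\Lambda]$ as $\Lambda\to1$, and the
two-constants theorem applies.
\end{proof}

\subsection{The envelope}

We call a function $\psi$ on $\CC^n$ \emph{tame} if
\begin{itemize}
\item $\psi-h_K$ is nonnegative, bounded and compactly supported;
\item $\psi$ is psh and locally Lipschitz outside a compact set disjoint from
$V$;
\item $\psi\le\min\{h_K+1,\,th_\Omega\}$ on $V$ for some $t<1$.
\end{itemize}
The maximum of two tame functions is tame.

\begin{lemma}\label{lem:U}\mbox{}
\begin{itemize}
\item[(i)] $h_K\le U\le H$, and $r\mapsto U(r\zeta)$ is concave on
$[0,\infty)$.
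\item[(ii)] If $\phi\le H$ is psh on a connected component of
$V\setminus\{0\}$, then $\phi\le U$ there.
\item[(iii)] $U$ is the supremum of the restrictions to $V$ of tame functions.
In particular, it is lower semicontinuous. Under assumption (a) it is
continuous and psh on $V\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i). The function $h_K$ is a competitor in \eqref{U}. Let
$\phi_1,\phi_2$ be competitors, $0<t<1$ and $r=tr_1+(1-t)r_2>0$. Since $H$ is
concave along rays, $t\phi_1(r_1\zeta/r)+(1-t)\phi_2(r_2\zeta/r)$ is also a
competitor. This proves concavity.

Part (ii). Let $\theta>0$. Take $\max\{\phi-\theta,h_K\}$ on the given
component and $h_K$ on the rest of $V$. This function equals $h_K$ near $0$,
because $H(0)=0$. Hence it is a competitor.

Part (iii). Let $\phi\ge h_K$ be a competitor, and let $t<1$ be such that
$K\subset t\Omega$. By \eqref{ell} there is $R$ with $t(h_K+1)<h_K$ on
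$V\cap\{|\zeta|\ge R\}$. A psh function on an analytic subset of $\CC^n$ that
lies below a continuous psh exhaustion of $\CC^n$ extends to a psh function on
$\CC^n$ \cite[Theorem~A]{cgz}. We extend $\phi$ in this way. The
mollifications decrease to $\phi$, so by Dini's theorem one of them,
$\phi_1\ge\phi$, satisfies $\phi_1\le H+1-t$ on $V\cap\{|\zeta|\le R\}$.

Put $\phi_2=t(\phi_1-1+t)$. Define $\psi=\max\{\phi_2,h_K\}$ for $|\zeta|<R$
and $\psi=h_K$ otherwise. This function is psh and locally Lipschitz outside
the compact set $\{|\zeta|=R,\ \phi_2\ge h_K\}$, which misses $V$. On $V$,
\[
t(\phi-1+t)\le\psi\le\max\{tH,h_K\}\le\min\{h_K+1,\,th_\Omega\}.
\]
So $\psi$ is tame, and we let $t\to1$. Under (a), the upper semicontinuous
regularization of $U$ is psh on $V\setminus\{0\}$ and at most $H$, so it
equals $U$ by (ii).
\end{proof}

\begin{lemma}\label{lem:shell}
Let $T\subset S$ be compact and $g_x>\beta$ on $T$. There are
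$\sigma\in(0,1/2)$ and a smooth function $\varrho>0$ on
$\CC^n\setminus\{0\}$, positively homogeneous of degree one, such that
$U>\ell+\beta$ at all points of the cone over $T$ where
$|\varrho-1|\le2\sigma$.
\end{lemma}

\begin{proof}
For a unit vector $\zeta$ in the cone over $T$, the numbers $r>0$ with
$(U-\ell)(r\zeta)>\beta$ form a nonempty interval, by concavity. By lower
semicontinuity, each such $r$ also serves for nearby $\zeta$. A partition of
unity gives a smooth positive function $r(\zeta)$ on the unit sphere of
$\CC^n$ with values in these intervals. Put
$\varrho(\zeta)=|\zeta|/r(\zeta/|\zeta|)$. The existence of $\sigma$ follows
from compactness and lower semicontinuity.
\end{proof}

The next lemma replaces $U$ by a weight on all of $\CC^n$. For $\lambda>1$ let
\[
H_1=\lambda h_K+\lambda,\qquad H_2=\lambda^{-1}h_\Omega+\lambda-1 .
\]

\begin{lemma}\label{lem:weight}
Let $E\subset\CC^n$ be a closed set that coincides outside some ball with a
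closed cone $E_\infty$, possibly $\{0\}$. Suppose that $U>\ell+\beta$ on
$E\cap V$ and $h_K>\ell$ on $E_\infty\cap S$. Then for every $\lambda>1$ close
enough to $1$ there are $\delta>0$ and a Lipschitz psh function $\Phi$ on
$\CC^n$ with
\[
\Phi>\ell+\beta\ \text{ on }E,\qquad
\Phi\le\min\{H_1,H_2\}\ \text{ on }V_\delta .
\]
\end{lemma}

\begin{proof}
The function $q=\max_j|q_j|^{1/d_j}$ is psh, is homogeneous of degree one, and
vanishes exactly on $V$. By compactness of the unit sphere, there are $A,c>0$
with $h_K+Aq-\ell\ge c|\zeta|$ on $E_\infty$. Hence $h_K+Aq>\ell+\beta$ on
$E\setminus E_0$ for some compact $E_0\subset E$.

By Lemma~\ref{lem:U}(iii) and compactness, some tame $\psi$ exceeds
$\ell+\beta$ on $E_0\cap V$. Let $X$ be its exceptional compact set, and let
$Y$ be the closure of $\{\zeta\in E_0:\psi\le\ell+\beta\}$. Both sets miss
$V$. We increase $A$ until $h_K+Aq$ exceeds $\psi$ near $X$ and exceeds
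$\ell+\beta$ on $Y$. For $\kappa>0$ put
\[
\Phi=\max\bigl\{\psi,\ h_K+\max\{Aq,\kappa|\zeta|\}\bigr\}.
\]
The second entry is psh and Lipschitz, and it equals $\Phi$ near $X$ and near
infinity. So $\Phi$ is psh and Lipschitz, and $\Phi>\ell+\beta$ on $E$.

On $V$ we have $\Phi\le\min\{h_K+1,th_\Omega\}+\kappa|\zeta|$. By the
Lipschitz property, the same holds on $V_\delta$ for small $\delta$, with
$2\kappa(1+|\zeta|)$ in place of $\kappa|\zeta|$. Given $1<\lambda<1/t$, the
upper bound follows from \eqref{ell} when $\kappa$ is small.
\end{proof}

\subsection{Two applications of the $\bar\partial$-equation}

We use H\"ormander's theorem \cite[Theorem~4.4.2]{horbook} in the following
form. If $\varphi$ is psh on $\CC^n$ and $w$ is a $\bar\partial$-closed form
of bidegree $(j,l)$ with $l\ge1$, then $\bar\partial v=w$ has a solution with
\begin{equation}\label{L2}
\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|w|^2e^{-\varphi},
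\end{equation}
provided the right-hand side is finite. We say that a function or form
depending on $\tau\ge1$ is \emph{of order $\Psi$} if it is bounded by
$C\tau^C(1+|\zeta|)^Ce^{\tau\Psi(\zeta)}$.

The first application is a weighted version of the classical argument that
represents de Rham classes on a Stein manifold by holomorphic forms.

\begin{lemma}\label{lem:derham}
Let $\Psi$ be Lipschitz and psh on $\CC^n$, and let $1\le k\le n$. Let
$\Theta$ be a smooth closed $k$-form with bounded coefficients such that
$\Psi\ge0$ on $\supp\Theta$. For $\tau\ge1$ there are a holomorphic
$(k,0)$-form $\Xi$ and a smooth $(k-1)$-form $b$, both of order $\Psi$, and a
probability density $\rho$ supported in $\{|\zeta|\le1/\tau\}$, such that
\[
\rho*\Theta=\Xi+db .
\]
\end{lemma}

\begin{proof}
Suppose that a closed $k$-form $\Theta'$ of order $\Psi$ has only components
of bidegree $(k-j,j)$ with $j\le l$, where $l\ge1$. Its component $w$ of
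bidegree $(k-l,l)$ is $\bar\partial$-closed. Solve $\bar\partial v=w$ by
\eqref{L2}, with $\varphi=2\tau\Psi+C\ln(1+|\zeta|^2)$ and $C$ large.

Let $\rho_0$ be a standard mollifier of radius $1/(k\tau)$. Since $\tau\Psi$
has bounded oscillation on balls of this radius, the forms $\rho_0*\Theta'$,
$\rho_0*v$ and $d(\rho_0*v)$ are of order $\Psi$. The closed form
$\rho_0*\Theta'-d(\rho_0*v)$ has only components with $j\le l-1$. Starting
from $\Theta$, after $k$ steps we reach a closed $(k,0)$-form, and such a form
is holomorphic.
\end{proof}

The second application converts bounds near $V$ into distributions on $\RR^n$.

\begin{lemma}\label{lem:PW}
Let $L\subset\RR^n$ be compact and convex, $c\in\RR$ and $\delta>0$. Let
$F=F_\tau$ be entire functions such that $F(\tau\zeta)$ is of order $h_L+c$ on
$V_\delta$. Then there are $s$ and, for all large $\tau$, distributions $\mu$
supported in $L$ with
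\[
\|\mu\|_{H^{-s}}\le C\tau^Ce^{c\tau},
\]
such that every germ of $\hat\mu-F$ lies in the ideal generated by
$Q_1,\dots,Q_m$.
\end{lemma}

\begin{proof}
We may take $c=0$. Let $Q^\tau(\zeta)$ be the vector with entries
$\tau^{-d_j}Q_j(\tau\zeta)$. These differ from $q_j(\zeta)$ by at most
$C\tau^{-1}(1+|\zeta|)^{d_j}$. Outside $V_\delta$ the function
$\max_j|q_j|(1+|\zeta|)^{-d_j}$ is bounded away from zero. So there is
$\kappa>0$ such that $\{|Q^\tau|\le2\kappa\}\subset V_\delta$ for all large
$\tau$.

Let $\chi$ be a fixed smooth function of $|Q^\tau|$, equal to $1$ for
$|Q^\tau|\le\kappa$ and to $0$ for $|Q^\tau|\ge2\kappa$. Its gradient is
polynomially bounded, uniformly in $\tau$. Solve
$\bar\partial v=F(\tau\zeta)\bar\partial\chi$ by \eqref{L2} with
\[
\varphi=2\tau h_L+(4n+2)\ln|Q^\tau|+C\ln(1+|\zeta|^2).
\]
For large $C$ the right-hand side of \eqref{L2} is at most a power of $\tau$,
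since $|Q^\tau|\ge\kappa$ on $\supp\bar\partial\chi$.

The function $G=\chi F(\tau\zeta)-v$ is entire. By the mean value inequality
on balls of radius $1/\tau$, it is of order $h_L$ on all of $\CC^n$. The
Paley--Wiener--Schwartz theorem gives $\mu$ with
$\hat\mu(\tau\zeta)=G(\zeta)$ and with the stated support and norm.

Near a zero of $Q^\tau$ the function $v=F(\tau\zeta)-G$ is holomorphic, and
$|v|^2|Q^\tau|^{-4n-2}$ is locally integrable. By Skoda's division theorem
\cite{skoda}, this implies that its germ lies in the ideal generated by the
entries of $Q^\tau$. At all other points that ideal contains $1$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we prove the first assertion of Theorem~\ref{thm:int}. Since
$M\le1$, we may assume $\gamma(x)>0$. Fix $0<\beta<\gamma(x)$ and $\theta>0$.
By Lemma~\ref{lem:near} there is $\Lambda>1$ such that
$\Lambda^3K\subset\Omega$ and all admissible solutions satisfy
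\begin{equation}\label{thick}
|u|\le C\epsilon^{1-\theta}\quad\text{on }\Lambda^3K .
\end{equation}

\subsection{A holomorphic partition of unity}

Let $K'=\Lambda K$. We apply the lemmas of Section~\ref{sec:prelim} to the
pair $(K',\Omega)$. Its envelope satisfies $U'\ge\max\{U,h_{K'}\}$, and now
$H_1=\lambda h_{K'}+\lambda$.

The supremum of $U'-\ell$ over the ray through any $\omega\in S$ exceeds
$\beta$. For $\omega\in\Sigma_x$ this follows from \eqref{gamma}. For the
other $\omega$ it follows from $h_{K'}(\omega)>h_K(\omega)\ge\ell(\omega)$.
Lemma~\ref{lem:shell} with $T=S$ therefore gives a compact shell
$E=\{|\varrho-1|\le2\sigma\}$ such that $U'>\ell+\beta$ on $E\cap V$. Take
$\Phi$ and $\delta$ from Lemma~\ref{lem:weight}, with
$\lambda<\min\{\Lambda,1+\beta,1+\theta\}$.

After decreasing $\delta$ we have
\begin{equation}\label{inout}
\begin{aligned}
\ell+\beta&\le H_1&&\text{on }V_\delta\cap\{\varrho\le1+2\sigma\},\\
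\ell+\beta&\le H_2&&\text{on }V_\delta\cap\{\varrho\ge1-2\sigma\}.
\end{aligned}
\end{equation}
Indeed, both inequalities are strict on $E\cap V$. The first is also strict at
the origin, since $\beta<1$, and its two sides are affine along rays. It thus
holds on a neighborhood of the compact set $V\cap\{\varrho\le1+2\sigma\}$. The
second says that the homogeneous function $\lambda^{-1}h_\Omega-\ell$ is at
least the positive constant $\beta+1-\lambda$. It holds on a neighborhood of
$V\cap\{\varrho=1-2\sigma\}$, and hence on all outward dilates of that
neighborhood. These cover $V_\delta\cap\{\varrho\ge1-2\sigma\}$ when $\delta$
is small.

Let $\chi$ be a smooth function equal to $1$ for $\varrho\le1-\sigma$ and to
$0$ for $\varrho\ge1+\sigma$. Apply Lemma~\ref{lem:derham} with
$\Theta=d\chi$ and $\Psi=\Phi-\ell-\beta$. The function $A=\rho*\chi-b$ is
entire, because $dA=\Xi$. For large $\tau$ the function $\rho*\chi$ equals $1$
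for $\varrho\le1-2\sigma$ and $0$ for $\varrho\ge1+2\sigma$. By \eqref{inout},
on $V_\delta$
\begin{equation}\label{AB}
\begin{aligned}
Ae^{\tau\zeta\cdot x}&\ \text{ is of order }H_1-\beta,\\
(1-A)e^{\tau\zeta\cdot x}&\ \text{ is of order }H_2-\beta .
\end{aligned}
\end{equation}

\subsection{The extrapolation formula}

Lemma~\ref{lem:PW}, applied to the two functions in \eqref{AB}, gives
distributions $\mu_1$ on $\lambda K'$ and $\mu_2$ on
$\lambda^{-1}\overline\Omega$ with
\[
\|\mu_1\|_{H^{-s}}\le C\tau^Ce^{\tau(\lambda-\beta)},\qquad
\|\mu_2\|_{H^{-s}}\le C\tau^Ce^{\tau(\lambda-1-\beta)} .
\]
Let $\delta_x$ be the Dirac mass at $x$. The distribution
$\mu=\delta_x-\mu_1-\mu_2$ has compact support in $\Omega$, and near every
point $\hat\mu=\sum Q_jG_j$ with holomorphic $G_j$.

Let $w=\pi(y)e^{\zeta_0\cdot y}$, with $\pi$ a polynomial, solve the scalar
system $Q_j(\partial)w=0$, $1\le j\le m$. Then
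$\langle\mu,w\rangle=(\pi(\partial_\zeta)\hat\mu)(\zeta_0)$. This expression
does not change if we replace each $G_j$ by a Taylor polynomial $\tilde G_j$
of high degree at $\zeta_0$. Hence it equals
$\sum(\tilde G_j(\partial)Q_j(\partial)w)(0)=0$.

By the approximation theorem of Malgrange and Ehrenpreis
\cite[\S7.6]{horbook}, such $w$ span a dense subspace of the space of
$C^\infty$ solutions of this system in the convex set $\Omega$. Applying this
to each component, we find that every solution of $P(\partial)u=0$ in $\Omega$
satisfies
\[
u(x)=\langle\mu_1,u\rangle+\langle\mu_2,u\rangle .
\]
For admissible $u$, interior estimates and \eqref{thick} give
\[
|u(x)|\le C\tau^C\bigl(e^{\tau(\lambda-\beta)}\epsilon^{1-\theta}
+e^{\tau(\lambda-1-\beta)}\bigr)\le C\tau^C\epsilon^{\beta-2\theta}.
\]
Since $\beta<\gamma(x)$ and $\theta>0$ are arbitrary,
$M(\epsilon,x)\le\epsilon^{\gamma(x)+o(1)}$.\qed

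\section{Optimality of the exponent}\label{sec:lower}

We now assume (a) or (b). Suppose that for some $\beta>0$
\begin{equation}\label{assume}
M(e^{-\tau},x)\le e^{-\beta\tau}
\quad\text{along some sequence }\tau\to\infty .
\end{equation}
To finish the proof of Theorem~\ref{thm:int} we must show that
$\beta\le\gamma(x)$. Multiples of a fixed exponential solution give
$M(\epsilon,x)\ge c\epsilon$, so $\beta\le1$. It remains to fix
$\omega\in\Sigma_x$ and prove that $g_x(\omega)\ge\beta$. In this section
$\tau$ runs through the sequence in \eqref{assume}.

\subsection{A path in $Z$}

\begin{lemma}\label{lem:path}
After renumbering the unknowns, there are an algebraic set $Z'\subset Z$, a
polynomial vector $R=(R_1,\dots,R_N)$, polynomial vector fields
$X_1,\dots,X_d$, and a smooth path $\zeta(t)=t\omega+o(t)$ in $Z'$, defined
for large $t>0$, with the following properties.
\begin{itemize}
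\item[(i)] $PR=0$ on $Z'$.
\item[(ii)] If an entire function $F$ vanishes on $Z'$, then so does each
$X_jF$.
\item[(iii)] $\zeta'(t)=\sum c_j(t)X_j(\zeta(t))$, and the functions $c_j(t)$
and $1/R_1(\zeta(t))$ grow at most polynomially.
\end{itemize}
In case (a), $Z'$ is irreducible and has the same dimension as the component
$V^\omega$ of $V\setminus\{0\}$ that contains $\omega$. In case (b), $Z'=V$
and $\zeta(t)=t\omega$.
\end{lemma}

\begin{proof}
In case (b) we have $Z=V$. We take $R=1$ and the single field
$X_1=\zeta\cdot\nabla$.

In case (a) the closure of $V^\omega$ is an irreducible component of $V$. So
it lies in the cone at infinity $V'\subset V$ of some irreducible component
$Z'$ of $Z$. The cone $V'$ has pure dimension $d=\dim Z'$ and coincides with
$V^\omega$ near $\omega$. Hence $\dim V^\omega=d$.

Over the field of rational functions on $Z'$, the matrix $P$ has a nonzero
kernel. Over the same field, the Jacobian matrix of a set of generators of the
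ideal of $Z'$ has a kernel of dimension $d$. Clearing denominators, we obtain
$R$ and $X_1,\dots,X_d$ satisfying (i) and (ii). On a nonempty Zariski open
set of regular points of $Z'$, one entry of $R$, say $R_1$, does not vanish
and the $X_j$ form a basis of the tangent space.

The projective closure of $Z'$ contains an irreducible curve that passes
through the point at infinity $[\omega]$ and meets this open set. A branch of
the curve at $[\omega]$ has a Puiseux parametrization $\zeta(t)=t\omega+o(t)$.
Then $c_j(t)$ and $1/R_1(\zeta(t))$ are convergent Puiseux series at
$t=\infty$, which gives (iii).
\end{proof}

\subsection{From stability to a competitor for $U$}

By \eqref{assume}, every solution in $\RR^n$ satisfies
\[
|u_1(x)|\le e^{-\beta\tau}\max\Bigl\{e^\tau\max_K|u|,\
\max_{\overline\Omega}|u|\Bigr\}.
\]
By the Hahn--Banach theorem there are vector measures $\nu_1$ on $K$ and
$\nu_2$ on $\overline\Omega$, of total variation at most $e^{(1-\beta)\tau}$
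and $e^{-\beta\tau}$ respectively, such that
$u_1(x)=\int u\cdot d\nu_1+\int u\cdot d\nu_2$ for all these solutions. Define
the entire functions
\[
A(\zeta)=\int e^{\zeta\cdot(y-x)}R(\zeta)\cdot d\nu_1(y),\qquad
B(\zeta)=\int e^{\zeta\cdot(y-x)}R(\zeta)\cdot d\nu_2(y).
\]
For $\zeta\in Z'$ the integrand is a solution, so $A+B=R_1$ on $Z'$. On all of
$\CC^n$,
\begin{equation}\label{ABbounds}
\begin{aligned}
|A|+|\nabla A|&\le C(1+|\zeta|)^Ce^{h_K-\ell+(1-\beta)\tau},\\
|B|+|\nabla B|&\le C(1+|\zeta|)^Ce^{h_\Omega-\ell-\beta\tau}.
\end{aligned}
\end{equation}

We now differentiate the identity $A/R_1+B/R_1=1$ along $Z'$. Let $F$ be the
vector with entries $F_j=R_1X_jA-AX_jR_1$. By Lemma~\ref{lem:path}(ii), on
$Z'$ we also have $F_j=BX_jR_1-R_1X_jB$. So on $Z'$ the vector $F$ obeys both
bounds \eqref{ABbounds}, with a larger $C$. In other words, the psh function
\[
\phi_\tau(\zeta)=\tau^{-1}\ln|F(\tau\zeta)|+\ell(\zeta)+\beta
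\]
satisfies
\begin{equation}\label{below}
\phi_\tau\le H+o(1)(1+|\zeta|)\quad\text{uniformly on }Z'/\tau .
\end{equation}

Next we show that $F$ is not small everywhere along the path. Since $\beta>0$
and $\ell(\omega)>h_K(\omega)$, we can choose $0<r_0<r_1$ with
\[
r_0(h_\Omega-\ell)(\omega)<\beta,\qquad r_1(\ell-h_K)(\omega)>1 .
\]
By \eqref{ABbounds} and Lemma~\ref{lem:path}(iii), the quotient $B/R_1$ is
exponentially small at $\zeta(r_0\tau)$, and $A/R_1$ is exponentially small at
$\zeta(r_1\tau)$. Hence $A/R_1$ passes from $1+o(1)$ to $o(1)$ along this part
of the path. Its derivative in $t$ is $\sum c_jF_j/R_1^2$. It follows that
$|F(\zeta(t))|\ge\tau^{-C}$ for some $t\in[r_0\tau,r_1\tau]$. Put
$\zeta_\tau=\zeta(t)/\tau$. Along a subsequence,
\begin{equation}\label{large}
\zeta_\tau\in Z'/\tau,\qquad\zeta_\tau\to r\omega,\qquad
\phi_\tau(\zeta_\tau)\ge\ell(\zeta_\tau)+\beta-o(1),
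\end{equation}
where $r\in[r_0,r_1]$.

In case (b) we have $Z'/\tau=V$, and $\zeta_\tau$ lies on the ray through
$\omega$. Fix $\theta\in(0,1)$. By \eqref{below} and \eqref{ell}, the function
$(1-\theta)(\phi_\tau-\theta)$ is a competitor in \eqref{U} for large $\tau$.
Evaluating it at $\zeta_\tau$, and letting $\tau\to\infty$ and then
$\theta\to0$, we get $g_x(\omega)\ge\beta$.

In case (a) define, for $\zeta\in V^\omega$,
\[
\phi(\zeta)=\limsup_{\substack{\tau\to\infty\\ Z'/\tau\ni\zeta'\to\zeta}}
\phi_\tau(\zeta').
\]
Then $\phi\le H$ by \eqref{below}, and $\phi(r\omega)\ge r\ell(\omega)+\beta$
by \eqref{large}. We claim that $\phi$ is psh.

Near a point of $V^\omega$ choose holomorphic coordinates $(z',z'')$ in which
$V=\{z''=0\}$, and a small product of polydiscs $W'\times W''$. All limit
points of the sets $Z'/\tau$ lie in $V$. So on $(Z'/\tau)\cap(W'\times W'')$
the coordinate $z''$ tends to $0$ uniformly. For large $\tau$ this set, if
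nonempty, projects properly to $W'$ and has pure dimension $\dim W'$. It is
therefore a finite branched covering of $W'$ \cite{chirka}. The maximum of
$\phi_\tau$ over the fibers is a psh function $\tilde\phi_\tau(z')$; we put
$\tilde\phi_\tau=-\infty$ if the set is empty. These functions are uniformly
bounded above. Moreover, $\phi$ is the decreasing limit, as $\tau_0\to\infty$,
of the upper semicontinuous regularizations of
$\sup_{\tau\ge\tau_0}\tilde\phi_\tau$. This proves the claim.

Lemma~\ref{lem:U}(ii) now gives $\phi\le U$ on $V^\omega$, so
$g_x(\omega)\ge\beta$. The proof of Theorem~\ref{thm:int} is complete.\qed

\medskip

We will need one consequence.

\begin{lemma}\label{lem:back}
Under (a) or (b), $g_x\ge1$ on $S\setminus\Sigma_x$.
\end{lemma}

\begin{proof}
Let $\ell(\omega)\le h_K(\omega)$. Choose $y\in K$ with
$\Re\omega\cdot y=h_K(\omega)$, and let $\theta,\Lambda$ be as in
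Lemma~\ref{lem:near}. Then $\omega\in\Sigma_{\Lambda y}$. By that lemma and
Theorem~\ref{thm:int},
$g_x(\omega)\ge g_{\Lambda y}(\omega)\ge\gamma(\Lambda y)\ge1-\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bdry}}\label{sec:bdry}

\noindent\textbf{Notation:} Here $m=1$ and $Q_1=\zeta\cdot\zeta$. Let
$c^*=1-\gamma^*(x)$ be the minimax value in \eqref{gammastar}. By
\eqref{plane}, $0\le c^*<1$. On $\Sigma_x$ the supremum in \eqref{g} may be
restricted to $r\le1/(\ell-h_K)(\omega)$, so $g_x$ is continuous there. On all
of $S$ it is lower semicontinuous, jointly in $x$ and $\omega$.

Let $\Sigma^+=\{\xi+i\eta\in S:\xi\cdot x>0\}$, which contains $\Sigma_x$. For
$\omega=\xi+i\eta\in\Sigma^+$, let $\Pi(\omega)$ be the image of $\eta$ under
the rotation in the plane of $\xi$ and $x$ that takes $\xi$ to $x/|x|$. Then
$\Pi$ maps $\Sigma^+$ onto the unit sphere of $x^\perp$, and $(\xi,\Pi)$ are
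product coordinates on $\Sigma^+$. Let $\alpha_0$ be the pullback under $\Pi$
of the normalized volume form. A cycle $\cyc$ in $\Sigma_x$ is essential if
and only if $\int_\cyc\alpha_0\ne0$.

\subsection{The integral representation}

Let $\varpi$ be the holomorphic $(n-1)$-form on $V\setminus\{0\}$ defined by
$dQ_1\wedge\varpi=d\zeta_1\wedge\dots\wedge d\zeta_n$. It is homogeneous of
degree $n-2>0$. For a unit vector $\xi\in\RR^n$ let
\[
\Gamma_\xi=\{|\eta|\xi+i\eta:\ \eta\perp\xi\}\subset V .
\]
With a suitable orientation, $\varpi=i^{n-1}d\eta/(2|\eta|)$ on $\Gamma_\xi$.

Let $\CN$ be the Newtonian kernel of $-\Delta$. The Fourier transform in the
hyperplane $\xi^\perp$ gives
$\CN(y)=(2\pi i)^{1-n}\int_{\Gamma_\xi}e^{-\zeta\cdot y}\varpi$ for
$\xi\cdot y>0$. Hence, if a distribution $\mu$ is supported in a compact set
$L$ and $\xi\cdot y>h_L(\xi)$, then
\begin{equation}\label{rep}
(\CN*\mu)(y)=(2\pi i)^{1-n}\int_{\Gamma_\xi}\hat\mu(\zeta)\,
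e^{-\zeta\cdot y}\,\varpi .
\end{equation}

We first bound $M^*$ from above. Fix an essential cycle $\cyc$ and a unit
vector $\xi$ with $\xi\cdot x>h_K(\xi)$. The cycle $\Gamma_\xi\cap S$ differs
from a real multiple of $\cyc$ by the boundary of a compact chain in
$\Sigma_x$. Take $\lambda>1$ so close to $1$ that $\lambda K\subset\Omega$ and
that $\ell>\lambda^2h_K$ on this chain and on both cycles.

Let $u$ be admissible. With $\nu$ the outer normal, define $\mu$ by
\[
\langle\mu,w\rangle=\int_{\partial(\lambda K)}
(u\,\partial_\nu w-w\,\partial_\nu u).
\]
Green's formula in $\Omega\setminus\lambda K$ gives
$u(x)=(\CN*\mu)(x)+O(\epsilon)$. For $\zeta\in V$ the function
$e^{\zeta\cdot y}$ is harmonic, so $\hat\mu(\zeta)$ also equals the
corresponding integral over $\partial\Omega$. Therefore, on $V$,
\[
|\hat\mu|\le C(1+|\zeta|)\min\{e^{\lambda h_K},\epsilon e^{h_\Omega}\}
\le C_0\min\{e^{\lambda^2h_K},\epsilon e^{\lambda^2h_\Omega}\}.
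\]
This says that $1+\tau^{-1}\ln|\hat\mu(\tau\zeta/\lambda^2)/C_0|$ is a
competitor in \eqref{U}. By concavity $U(\lambda^2\zeta)\le\lambda^2U(\zeta)$,
and so
\begin{equation}\label{mubound}
|\hat\mu(\tau\zeta)|\le C_0\,\epsilon\,e^{\tau\lambda^2U(\zeta)},
\qquad\zeta\in V .
\end{equation}

Take $y=x$ in \eqref{rep}. The integrand is a holomorphic form of top degree,
hence closed. It decays exponentially on the cone over our chain, and the
vertex contributes no boundary term because $n>2$. By Stokes' theorem we may
replace $\Gamma_\xi$ by a fixed multiple of the cone over $\cyc$.

For $\omega\in\cyc$, the function $\lambda^2U(r\omega)-r\ell(\omega)$ is at
most $g_x(\omega)+C(\lambda^2-1)(1+r)$, and also at most $2-r/C$. Here $C$ is
independent of $\lambda$ near $1$. After the substitution
$\zeta\mapsto\tau\zeta$, estimate \eqref{mubound} gives
\[
|u(x)|\le C_\lambda\tau^{n-2}\,\epsilon\,
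\exp\Bigl(\tau\max_\cyc g_x+C\tau(\lambda^2-1)\Bigr).
\]
Letting $\lambda\to1$ and minimizing over $\cyc$, we obtain
$M^*(\epsilon,x)\le\epsilon^{1-c^*+o(1)}$.

\subsection{Construction of the worst case function}

Fix $c<c^*$. The open set $O=\{\omega\in\Sigma_x:g_x(\omega)<c^*\}$ contains
no essential cycle. By de Rham's theorem, $\alpha_0=d\alpha_1$ on $O$. By
Lemma~\ref{lem:back} and lower semicontinuity, $\{g_x\le c\}$ is a compact
subset of $O$. Choose $\chi_1\in C_c^\infty(O)$ equal to $1$ near this subset,
and $\chi_2\in C_c^\infty(\Sigma^+)$ equal to $1$ near
$\{\omega\in S:2\ell\ge h_K\}$. Then
\[
\alpha=\chi_2\bigl(\alpha_0-d(\chi_1\alpha_1)\bigr)
\]
is a smooth $(n-2)$-form on $S$. With $\xi$ as in the previous subsection,
\begin{equation}\label{alpha}
g_x>c\ \text{ on }\supp\alpha,\qquad
0<2\ell<h_K\ \text{ on }\supp d\alpha,\qquad
\int_{\Gamma_\xi\cap S}\alpha=\pm1 .
\end{equation}

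We extend $\alpha$ to a smooth form on $\CC^n\setminus\{0\}$ that is invariant
under positive dilations. To do so, we pull it back by a smooth dilation
invariant retraction of a conic neighborhood of $V\setminus\{0\}$ onto $S$,
and multiply by a dilation invariant cutoff equal to $1$ near
$V\setminus\{0\}$. The supports of the extended $\alpha$ and $d\alpha$ meet
$V\setminus\{0\}$ in the cones over the original supports.

Let $x'=\Lambda x$ and $\ell'=\Lambda\ell$, where $\Lambda\in(1,2)$ is so
close to $1$ that $x'\in\Omega$ and $g_{x'}>c$ on $T=S\cap\supp\alpha$. Apply
Lemma~\ref{lem:shell} at the point $x'$ with $\beta=c$, and put
\[
E=\bigl(\supp\alpha\cap\{|\varrho-1|\le\sigma\}\bigr)\cup
\bigl(\supp d\alpha\cap\{\varrho\ge1-\sigma\}\bigr).
\]
On $S\cap\supp d\alpha$ we have $h_K>\ell'$. Along the corresponding rays the
concave function $U-\ell'$ tends to $+\infty$, so it is increasing. Hence
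$U>\ell'+c$ on all of $E\cap V$. Lemma~\ref{lem:weight} at $x'$ provides
$\Phi$ and $\delta$ for any $\lambda\in(1,\Lambda)$ close to $1$.

Let $\chi$ be smooth, equal to $0$ for $\varrho\le1-\sigma$ and to $1$ for
$\varrho\ge1+\sigma$. The closed $(n-1)$-form $\Theta=d(\chi\alpha)$ has
bounded coefficients and is supported in $E$. Lemma~\ref{lem:derham} with
$\Psi=\Phi-\ell'-c$ gives $\rho*\Theta=\Xi+db$.

The form $\Theta$ vanishes near the origin. It also vanishes on a conic
neighborhood of $\Gamma_\xi$ outside a bounded set. By Stokes' theorem and
\eqref{alpha}, its integrals over all small translates of $\Gamma_\xi$ have
the same value $\pm1$. On $\Gamma_\xi$ we have
$\Psi\le\lambda h_K-\ell'+C$, so $b$ and $\Xi$ decay exponentially there and
$\int_{\Gamma_\xi}db=0$. Thus
\begin{equation}\label{period}
\int_{\Gamma_\xi}\Xi=\pm1\quad\text{for all large }\tau .
\end{equation}

Define an entire function $F$ by
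\[
dQ_1\wedge\Xi=F(\tau\zeta)\,e^{-\tau\zeta\cdot x'}\,
d\zeta_1\wedge\dots\wedge d\zeta_n .
\]
Then $F(\tau\zeta)$ is of order $\Phi-c$, and
$\Xi=F(\tau\zeta)e^{-\tau\zeta\cdot x'}\varpi$ on $V\setminus\{0\}$. We apply
Lemma~\ref{lem:PW} to $F$ twice, using $\Phi\le H_1$ and $\Phi\le H_2$. This
gives distributions $\mu_1$ on $\lambda K$ and $\mu_2$ on
$\lambda^{-1}\overline\Omega$ with $\hat\mu_1=\hat\mu_2=F$ on $V$ and
\[
\|\mu_1\|_{H^{-s}}\le C\tau^Ce^{\tau(\lambda-c)},\qquad
\|\mu_2\|_{H^{-s}}\le C\tau^Ce^{\tau(\lambda-1-c)} .
\]
We may assume that $\lambda K\subset\lambda^{-1}\overline\Omega$. Then
\eqref{rep} shows that $\CN*\mu_1=\CN*\mu_2$ outside
$\lambda^{-1}\overline\Omega$.

Put $u(y)=(\CN*\mu_1)(\Lambda y)$. This function is harmonic outside
$(\lambda/\Lambda)K$, which lies in the interior of $K$. Consequently,
\begin{align*}
|u|&\le C\tau^Ce^{\tau(\lambda-c)}&&\text{in }\Omega\setminus K,\\
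|u|+|\nabla u|&\le C\tau^Ce^{\tau(\lambda-c)}\,\epsilon
&&\text{on }\partial\Omega .
\end{align*}
By \eqref{rep} and \eqref{period}, $|u(x)|=(2\pi)^{1-n}\tau^{n-2}$. Dividing
$u$ by $C\tau^Ce^{\tau(\lambda-c)}$, we obtain
\[
M^*(\epsilon,x)\ge C^{-1}\tau^{-C}\epsilon^{\lambda-c}
\quad\text{for all small }\epsilon .
\]
It remains to let $\lambda\to1$ and $c\to c^*$.\qed

\section{Proof of Theorem~\ref{thm:balls} and Corollary~\ref{cor:carl}}
\label{sec:balls}

\subsection{Two barriers}

We use the Legendre duality between envelopes of the type \eqref{U} and psh
functions of one more variable; see \cite{kis,dr}. Let $w$ be a complex
variable with $s=\Re w\in[0,a]$. For $\zeta=r\omega$, with $r>0$ and
$\omega\in S$, put
\[
h^\pm(\zeta,s)=r\exp\bigl(s+\delta f(\omega,s)\pm A\delta^2s(s-a)\bigr).
\]
Both functions equal $h_K$ at $s=0$ and $h_\Omega$ at $s=a$.

Change coordinates to $(\zeta',w)$, where $\zeta'=e^w\zeta$. On $V$ we have
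$re^s=|\zeta'|/\sqrt2$, which is strictly psh in $\zeta'$ and independent of
$w$. By \eqref{f}, the function $f$ is harmonic in $w$ for fixed $\zeta'$. By
homogeneity and invariance in $\Im w$, it suffices to examine the Levi form of
$h^\pm$ on the compact set where $r=1$ and $\Im w=0$. Suppose that
$A\delta\le1$. Then, with constants independent of $A$,
\begin{itemize}
\item the block in $\zeta'$ is uniformly positive definite for small $\delta$;
\item the mixed entries are $O(\delta)$;
\item $4\partial_w\partial_{\bar w}h^\pm
=h^\pm\bigl(\pm2A\delta^2+O(\delta^2)\bigr)$.
\end{itemize}
We fix a large $A$. For all small $\delta$, the function $h^+$ is then psh,
and $h^-$ is strictly superharmonic in $w$ for fixed $\zeta'$. Both are
increasing in $s$ for fixed $\zeta$.

For $\omega\in\Sigma_x$ define $s_\pm\in(0,a)$ by
$h^\pm(\omega,s_\pm)=\ell(\omega)$. We claim that
\begin{equation}\label{twosided}
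1-s_+/a\le g_x(\omega)\le1-s_-/a .
\end{equation}

By Kiselman's minimum principle \cite{kis}, if a psh function on the product
of a complex manifold and a vertical strip is independent of $\Im w$, then its
infimum over $w$ is psh. Thus
$\phi=\inf_{0<s<a}(h^+(\cdot,s)+1-s/a)$ is psh on $V\setminus\{0\}$. Letting
$s\to0$ and $s\to a$ shows that $\phi\le H$, so $\phi\le U$ by
Lemma~\ref{lem:U}(ii). The function $h^+$ is convex in $s$. Therefore, for
$r=1/(a\,\partial_sh^+(\omega,s_+))$, the infimum defining $\phi(r\omega)$ is
attained at $s_+$. This gives the first inequality in \eqref{twosided}.

For the second, let $\tilde h$ be the upper semicontinuous regularization of
\[
\sup_{r>0}\,r^{-1}\bigl(U(r\zeta)-1+s/a\bigr).
\]
It is psh in $(\zeta,w)$ and homogeneous in $\zeta$. Since $U\le H$, it is at
most $(1-s/a)h_K+(s/a)h_\Omega$. Suppose that the maximum $\kappa$ of
$\tilde h/h^-$ exceeds $1$. Then it is attained at a point with $0<s<a$. The
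function $\tilde h-\kappa h^-$ has a maximum at that point, although it is
strictly subharmonic in $w$ for fixed $\zeta'$. This contradiction shows that
$\tilde h\le h^-$. Hence $U(r\omega)\le rh^-(\omega,s_-)+1-s_-/a$ for all $r$,
and \eqref{twosided} is proved.

Now let $s=\ln|x|$, $\omega=\xi+i\eta\in\Sigma_x$ and $d=|\xi-\hat x|$. By
definition,
\[
s_\pm=s+\ln(1-d^2/2)-\delta f(\omega,s_\pm)+O(\delta^2).
\]
On $\Sigma_x$ the number $1-d^2/2=\xi\cdot\hat x$ is bounded away from zero.
So $f(\omega,s_\pm)=f(\hat x+i\Pi(\omega),s)+O(d+\delta)$, with $\Pi$ as in
Section~\ref{sec:bdry}. Since $\ln(1-d^2/2)+C\delta d\le C^2\delta^2/2$,
estimate \eqref{twosided} gives
\[
g_x(\omega)\ge1-\frac sa+\frac\delta a\,
f\bigl(\hat x+i\Pi(\omega),s\bigr)-C\delta^2,
\]
with equality up to $O(\delta^2)$ when $\xi=\hat x$. The formula for $\gamma$
follows. So does the formula for $\gamma^*$, because the sphere
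$\{\xi=\hat x\}$ is an essential cycle and $\Pi$ maps every essential cycle
onto the whole unit sphere of $x^\perp$.\qed

\subsection{Carleman weights}

We first check that $\varphi\le\gamma$ in $\Omega\setminus K$ for every
Carleman weight of any convex pair. Let $u$ be admissible for
$\epsilon=e^{-\tau}$. Take $\chi\in C_c^\infty(\Omega\setminus K)$ equal to
$1$ outside thin collars of $\partial K$ and $\partial\Omega$. Given
$\theta>0$, Lemma~\ref{lem:near} shows that
$\|e^{\tau\varphi}\Delta(\chi u)\|_{L^2}\le Ce^{\theta\tau}$ if the collars
are thin enough. The Carleman estimate and the mean value property then give
$|u(x)|\le C\epsilon^{\varphi(x)-2\theta}$. Now Theorem~\ref{thm:int} yields
$\varphi(x)\le\gamma(x)$.

We turn to example \eqref{example}. Since $n\ge3$, we can always choose
$\eta\perp x$ with $\eta_n=0$. So Theorem~\ref{thm:balls} reads
\begin{equation}\label{gex}
\gamma(x)=1-\frac sa+\frac\delta a\,\frac{m_0(s)+m_2(s)}2\,\hat x_n^2
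+O(\delta^2).
\end{equation}
Fix $0<s_1<s$. For $j=0,2$ put $a_j=m_j(s_1)$ and $b_j=m_j(s)/m_j(s_1)$. Then
$a_0>a_2$ and $b_0>b_2$. Let $K_1$ be the convex body with
\[
h_{K_1}(\xi)=\exp\bigl(s_1+\tfrac12\delta(a_0+a_2)\xi_n^2\bigr),
\qquad|\xi|=1 .
\]
Its radial function differs from $h_{K_1}$ by $O(\delta^2)$. By \eqref{gex},
$\gamma=a_0+O(\delta^2)$ on $\partial K_1$.

It follows that if $\varphi$ is a Carleman weight for $(K,\Omega)$, then
$\varphi/(a_0+C\delta^2)$ is one for $(K_1,\Omega)$. Hence
$\varphi(x)\le a_0\gamma_1(x)+C\delta^2$, where $\gamma_1$ is the exponent of
the pair $(K_1,\Omega)$. After a dilation, Theorem~\ref{thm:balls} applies to
this pair and gives
\[
a_0\gamma_1(x)=1-\frac sa+\frac\delta a\,
\frac{(a_0+a_2)(b_0+b_2)}4\,\hat x_n^2+O(\delta^2).
\]
Subtracting this from \eqref{gex}, where $m_j(s)=a_jb_j$, we obtain
\begin{equation}\label{gap}
\gamma(x)-a_0\gamma_1(x)=\frac\delta{4a}\,(a_0-a_2)(b_0-b_2)\,\hat x_n^2
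+O(\delta^2).
\end{equation}
The coefficient of $\delta$ is positive, which proves
Corollary~\ref{cor:carl}.\qed

\begin{remark}
Suppose that for all convex pairs the exponent were the solution, with
boundary values $1$ and $0$, of one equation that has a comparison principle
and is invariant under multiplication of solutions by positive constants. Then
we would have $\gamma\le(a_0+C\delta^2)\gamma_1$ outside $K_1$, contrary to
\eqref{gap}. So for $n\ge3$ the exponent is not harmonic measure, nor any
nonlinear analogue of it of this kind. Estimate \eqref{gap} also shows that
harmonic continuation in two stages, each of them optimal, can lose strictly
more digits than continuation in one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arrv} G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella.
The stability for the Cauchy problem for elliptic equations.
\emph{Inverse Problems} 25 (2009), 123004.

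\bibitem{bno} E.~Burman, M.~Nechita and L.~Oksanen.
Optimal approximation of unique continuation. arXiv:2311.07440.

\bibitem{chirka} E.~M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.

\bibitem{cgz} D.~Coman, V.~Guedj and A.~Zeriahi.
Extension of plurisubharmonic functions with growth control.
\emph{J. Reine Angew. Math.} 676 (2013), 33--49.

\bibitem{dr} T.~Darvas and Y.~A. Rubinstein.
Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation,
and rooftop obstacle problems. \emph{J. Math. Soc. Japan} 68 (2016), 773--796.

\bibitem{dt} L.~Demanet and A.~Townsend.
Stable extrapolation of analytic functions.
\emph{Found. Comput. Math.} 19 (2019), 297--331.

\bibitem{ehr} L.~Ehrenpreis.
\emph{Fourier Analysis in Several Complex Variables}. Wiley, 1970.

\bibitem{gh1} Y.~Grabovsky and N.~Hovsepyan.
Optimal error estimates for analytic continuation in the upper half-plane.
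arXiv:1812.05715.

\bibitem{gh2} Y.~Grabovsky and N.~Hovsepyan.
Explicit power laws in analytic continuation problems via reproducing kernel
Hilbert spaces. arXiv:1907.13325.

\bibitem{hor73} L.~H\"ormander.
On the existence of real analytic solutions of partial differential equations
with constant coefficients. \emph{Invent. Math.} 21 (1973), 151--182.

\bibitem{horbook} L.~H\"ormander.
\emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed.
North-Holland, 1990.

\bibitem{john} F.~John.
Continuous dependence on data for solutions of partial differential equations
with a prescribed bound. \emph{Comm. Pure Appl. Math.} 13 (1960), 551--585.

\bibitem{kis} C.~O. Kiselman.
The partial Legendre transformation for plurisubharmonic functions.
\emph{Invent. Math.} 49 (1978), 137--148.

\bibitem{krs} H.~Koch, A.~R\"uland and M.~Salo.
On instability mechanisms for inverse problems. arXiv:2012.01855.

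\bibitem{km} J.~Korevaar and J.~L.~H. Meyers.
Logarithmic convexity for supremum norms of harmonic functions.
\emph{Bull. London Math. Soc.} 26 (1994), 353--362.

\bibitem{lem} L.~Lempert.
Symmetries and other transformations of the complex Monge--Amp\`ere equation.
\emph{Duke Math. J.} 52 (1985), 869--885.

\bibitem{lm} A.~Logunov and E.~Malinnikova.
Quantitative propagation of smallness for solutions of elliptic equations.
arXiv:1711.10076.

\bibitem{mtv} R.~Meise, B.~A. Taylor and D.~Vogt.
Characterization of the linear partial differential operators with constant
coefficients that admit a continuous linear right inverse.
\emph{Ann. Inst. Fourier} 40 (1990), 619--655.

\bibitem{momm} S.~Momm.
The boundary behavior of extremal plurisubharmonic functions.
\emph{Acta Math.} 172 (1994), 51--75.

\bibitem{skoda} H.~Skoda.
Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre
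de fonctions holomorphes avec poids.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 5 (1972), 545--579.

\bibitem{tref} L.~N. Trefethen.
Quantifying the ill-conditioning of analytic continuation.
\emph{BIT Numer. Math.} 60 (2020), 901--915.

\bibitem{walsh} J.~L. Walsh.
\emph{Interpolation and Approximation by Rational Functions in the Complex
Domain}, 5th ed. Amer. Math. Soc., 1969.

\bibitem{zah} V.~P. Zahariuta.
Spaces of harmonic functions. In \emph{Functional Analysis (Essen, 1991)},
Lecture Notes in Pure and Appl. Math. 150, Dekker, 1994.

\end{thebibliography}
\end{document}
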